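\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\BCon}{BCon}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\indeg}{indeg}

\title{Stability conditions and sign patterns of Lawrence subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the dual graph of a nodal curve. Crepeau proved that each subdivision of the Lawrence polytope of the cographic matroid $\M^\ast(G)$ determines a stability condition on $G$. We give a short proof from the definition of a subdivision. The stability axioms reduce to a rule about three signs, and the rule follows by taking the maximum and minimum of a function on the vertices of $G$. The case of triangulations, which was an input to the original proof, is obtained at the same time. We also give short proofs of Crepeau's results on regular subdivisions and on orientable degeneracy sets.
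\end{abstract}

\maketitle

\section{Introduction}

A \emph{stability condition} $\n$ on a graph $G$ attaches an integer $\n_W$ to each biconnected set $W$ of vertices, subject to constraints indexed by the partitions of $V(G)$ into two or three biconnected sets. When $G$ is dual to a nodal curve, stability conditions classify the smoothable compactified Jacobians of the curve \cite{PT,Viv,FPV1}. The sets $W$ for which $\n_W+\n_{W^c}$ takes the smaller of its two permitted values make up the \emph{degeneracy set} $\D(\n)$.

By a theorem of Santos \cite{San}, a subdivision $\Su$ of the Lawrence polytope $\Lambda(\M^\ast(G))$ corresponds to a single-element extension of the oriented graphic matroid $\M(G)$. The \emph{localization} of this extension gives a sign $\sigma_\Su(W)\in\{+,0,-\}$ to the bond $E(W,W^c)$ directed into $W$. Crepeau attached a nondegenerate stability condition $\n^\T$ to each triangulation $\T$ of this polytope \cite{Cre1}, and then extended the construction to all subdivisions \cite[Theorem B]{Cre2}. The purpose of this paper is to give a direct proof of the latter theorem. We write $[Q]$ for $1$ if the statement $Q$ holds and $0$ otherwise.

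\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $\T$ be a triangulation refining a subdivision $\Su$ of $\Lambda(\M^\ast(G))$, and put $\D_\Su=\{W:\sigma_\Su(W)=0\}$. The integers
\[
\n^\Su_W=\begin{cases}\n^\T_W-1&\text{if }W\in\D_\Su\text{ and }\sigma_\T(W)=+,\\ \n^\T_W&\text{otherwise}\end{cases}
\]
form a stability condition of degree $g(G)-1$ with degeneracy set $\D_\Su$. It is degenerate unless $\Su$ is a triangulation, and it is given by
\begin{equation}\label{eq:closed}
\n^\Su_W=g(G[W])-1+[\sigma_\Su(W)=+].
\end{equation}
\end{introthm}

The proof in \cite{Cre2} starts from the fact that $\n^\T$ is a stability condition. That fact is obtained from \cite[Theorem 5.1]{Cre1}, which uses Ding's bijections onto circuit-cocircuit reversal classes \cite{Ding}, and from the classification of stability conditions by generalized break divisors \cite{Viv,FPV1}. The passage from $\T$ to $\Su$ is then a case analysis based on Santos's theorem and on the excluded configurations of Las Vergnas \cite{LV}.

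Our proof uses none of these results. We start from the right side of \eqref{eq:closed}, for which the expressions in the stability axioms just count plus signs. It then suffices to show that the signs of three biconnected sets partitioning $V(G)$ either all vanish or include both $+$ and $-$. We read this off from a single cell of $\Su$. The whole argument is in Subsection \ref{sub:main}.

Several ingredients have appeared before. Formula \eqref{eq:closed} is noted in \cite[proof of Lemma 4.15]{Cre2} as a consequence of the theorem, and subtracting $g(G[W])-1$ is the normalization by Euler characteristic used in \cite{FPV1,FPV2}. The rule on three signs is the graphic case of Las Vergnas's rank two criterion, so it can also be deduced from \cite[Lemma 4.13]{San}. An analogous rule for triangulations and cycles appears in \cite[Theorem 1.24]{Ding}. Our contribution is the elementary proof of the rule in Lemma \ref{lem:key}, and the observation that the rule gives the theorem with no prior knowledge of the nondegenerate case.

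Formula \eqref{eq:closed} also gives an explicit polarization for a regular subdivision (Corollary \ref{cor:regular}), which replaces the induction in \cite[Corollary 4.20]{Cre2}. Finally, we recover \cite[Theorem C]{Cre2}, on the poset $\Deg(G)$ of degeneracy sets. Here we do use the classical theory of extensions, as Crepeau does, but we need neither stability conditions nor subdivisions.

\begin{introthm}[Theorem \ref{thm:orientable}]
A degeneracy set $\D$ satisfies $\D\geq\BCon(G)$ in $\Deg(G)$ exactly when the corresponding extension of $M(G)$ is orientable.
\end{introthm}

\section{Preliminaries}

\subsection{Graphs}
Let $G=(V,E)$ be a connected graph without loops, of genus $g(G)=|E|-|V|+1$. We write $G[W]$ for the subgraph induced on $W\subseteq V$, and $E(W,W')$ for the set of edges between disjoint sets $W$ and $W'$. The set $\BCon(G)$ consists of the \emph{biconnected} sets: those $\emptyset\neq W\subsetneq V$ with $G[W]$ and $G[W^c]$ connected. The bonds of $G$ are the sets $E(W,W^c)$ with $W\in\BCon(G)$. A \emph{tripartition} is a partition of $V$ into three biconnected sets. Any two of its parts are joined by an edge, because their union is the complement of the third part and is therefore connected.

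Each edge gives two opposite \emph{arcs} $a$ and $\bar a$. Let $\In(W)$ be the set of arcs from $W^c$ to $W$, and let $\Out(W)=\In(W^c)$. For $h:V\to\mathbb{R}$ and an arc $a$ from $u$ to $v$, put $dh(a)=h(v)-h(u)$. We fix a reference orientation, so that each edge $e$ is also an arc.

A \emph{signature} is a map $\sigma:\BCon(G)\to\{+,0,-\}$ with $\sigma(W^c)=-\sigma(W)$. We call it \emph{consistent} if, on every tripartition, its three values either all vanish or include both $+$ and $-$.

\subsection{Single-element extensions}\label{sub:ext}
We write $M(G)$ for the graphic matroid and $\M(G)$ for its usual orientation, whose signed cocircuits are the directed bonds $\In(W)$, $W\in\BCon(G)$. All extensions add one element $p$ and preserve the rank. In an extension of an oriented matroid, each signed cocircuit acquires a sign at $p$, and these signs form the \emph{localization} of the extension. Thus a localization of $\M(G)$ is a signature.

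The following classical facts are used only in Subsection \ref{sub:orientable}.
\begin{enumerate}
\item[(E1)] Extensions of a matroid correspond bijectively to the sets $\mathcal{L}$ of cocircuits with this property: if $\mathcal{L}$ contains two cocircuits of a rank two contraction, then it contains all of them. The set $\mathcal{L}$ consists of the cocircuits that remain cocircuits in the extension \cite{Crapo}, \cite[Theorem 7.1.3]{OM}.
\item[(E2)] An antisymmetric sign function on the signed cocircuits of an oriented matroid is a localization if and only if it is one on every rank two contraction. In rank two, the localizations are those obtained by adding a vector, possibly zero, to a fixed realization in the plane \cite{LV}, \cite[Example 7.1.7 and Theorem 7.1.8]{OM}.
\item[(E3)] Any two orientations of a regular matroid differ by a reorientation \cite{BLV}.
\end{enumerate}

\subsection{Lawrence polytopes and their subdivisions}
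Represent $\M^\ast(G)$ in the usual way by a matrix $U^\ast$ whose kernel is the cut space $\{(dh(e))_{e\in E}:h\in\mathbb{R}^V\}$. The \emph{Lawrence polytope} $\Lambda(\M^\ast(G))$ is the convex hull of the columns of
\[
\begin{pmatrix}U^\ast&0\\ I&I\end{pmatrix}.
\]
Call the left columns $P_e$ and the right columns $P_{\bar e}$, so that there is one point for each arc. In a linear relation $\sum_a\mu_aP_a=0$, the lower rows say that $\mu_{\bar e}=-\mu_e$, and the upper rows say that $(\mu_e)_{e\in E}$ lies in the cut space. Hence
\begin{equation}\label{eq:relations}
\sum_a\mu_aP_a=0\quad\Longleftrightarrow\quad \mu=dh\text{ for some }h:V\to\mathbb{R}.
\end{equation}
In particular, the minimal dependent sets are the sets $F_W=\In(W)\cup\Out(W)$ with $W\in\BCon(G)$. The relation on $F_W$ comes from the indicator function of $W$:
\begin{equation}\label{eq:bond}
\sum_{a\in\In(W)}P_a=\sum_{a\in\Out(W)}P_a.
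\end{equation}

A \emph{subdivision} is a collection of cells, spanned by points $P_a$, that cover the polytope and meet along common faces. It is a \emph{triangulation} if its cells are simplices. We identify a cell with its set of arcs. (A bridge $e$ gives $P_e=P_{\bar e}$; repeated points keep their labels, as in \cite{DRS}.) One subdivision \emph{refines} another if each cell of the first lies in a cell of the second.

The points $P_a$ lie in a hyperplane that misses the origin. Passing to cones, we get two properties of any subdivision.
\begin{enumerate}
\item[(S1)] Every nonnegative combination of the $P_a$ equals a nonnegative combination supported on one cell.
\item[(S2)] If a cell $c$ contains $\In(W)$ and a cell $c'$ contains $\Out(W)$, then $c$ also contains $\Out(W)$.
\end{enumerate}
The first is the covering property. For the second, the point \eqref{eq:bond} lies in the cone over the common face of $c$ and $c'$, and a face of a cone that contains a sum of generators contains each summand.

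The set $F_W$ is a face of the polytope, since it is cut out by setting the lower coordinates outside $E(W,W^c)$ to zero. Being a minimal dependent set, it has exactly three subdivisions \cite[Section 2.4]{DRS}.

\begin{definition}[{\cite[Lemma 4.13]{San}}]\label{def:sigma}
For a subdivision $\Su$ and $W\in\BCon(G)$, the sign $\sigma_\Su(W)$ records the subdivision that $\Su$ induces on $F_W$:
\[
\sigma_\Su(W)=\begin{cases}
0&\text{if its only maximal cell is }F_W,\\
+&\text{if its maximal cells are the sets }F_W\setminus\{a\},\ a\in\Out(W),\\
-&\text{if its maximal cells are the sets }F_W\setminus\{a\},\ a\in\In(W).
\end{cases}
\]
\end{definition}

Clearly $\sigma_\Su$ is a signature. It is the localization that Santos associates with $\Su$, but we will use only its definition. The overall sign is a convention. As in \cite[proof of Lemma 4.13]{Cre2}, the positive direction of a bond is the one that lies in a cell.

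\section{Stability conditions and degeneracy sets}

\subsection{Definitions}
The notions in this subsection are taken from \cite{FPV1,FPV2}.

\begin{definition}\label{def:stab}
A \emph{stability condition of degree $d$} is a map $\n:\BCon(G)\to\mathbb{Z}$ with the following properties.
\begin{enumerate}
\item For each $W$, the number $\n_W+\n_{W^c}+|E(W,W^c)|-d$ is $0$ or $1$. We call $W$ \emph{degenerate} if it is $0$, and write $\D(\n)$ for the set of degenerate $W$.
\item No tripartition $(W_1,W_2,W_3)$ has exactly two degenerate parts. The number
\[
\sum_i\n_{W_i}+\sum_{i<j}|E(W_i,W_j)|-d
\]
is $0$ if three parts are degenerate, is $1$ if exactly one is, and is $1$ or $2$ if none is.
\end{enumerate}
\end{definition}

We call $\n$ \emph{degenerate} if $\D(\n)\neq\emptyset$. For $\phi:V\to\mathbb{R}$, put $\phi_W=\sum_{v\in W}\phi(v)$. We call $\n$ \emph{classical} if there is such a $\phi$, called a polarization, with $\phi_V=d$ and $\n_W=\lceil\phi_W-\frac12|E(W,W^c)|\rceil$ for all $W\in\BCon(G)$.

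\begin{definition}\label{def:deg}
A \emph{degeneracy set} is a subset of $\BCon(G)$ that is closed under complements and never contains exactly two parts of a tripartition. In the poset $\Deg(G)$ of degeneracy sets, $\D_1\geq\D_2$ means that $\D_1\subseteq\D_2$ and that some $\E\subseteq\D_2\setminus\D_1$ contains
\begin{enumerate}
\item exactly one of $W$ and $W^c$, for each $W\in\D_2\setminus\D_1$;
\item exactly one of $W_1$ and $W_2$, for each tripartition with $W_1,W_2\in\D_2\setminus\D_1$ and $W_3\in\D_1$;
\item exactly one or two parts of each tripartition whose parts all lie in $\D_2\setminus\D_1$.
\end{enumerate}
\end{definition}

\subsection{The integers attached to a triangulation}
We recall how $\n^\T$ is defined in \cite{Cre2}. For each spanning tree $T$, a triangulation $\T$ has exactly one simplex $\tau_T$ that consists of one arc of each edge of $T$ and both arcs of every other edge \cite{Ding}. This simplex orients $T$. Given $W\in\BCon(G)$, choose a spanning tree $T$ with exactly one edge in $E(W,W^c)$, and set
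\begin{equation}\label{eq:nT}
\n^\T_W=g(G[W])+\sum_{v\in W}\bigl(\indeg_T(v)-1\bigr).
\end{equation}
We do not assume that this number is independent of $T$, or that $\n^\T$ is a stability condition. Both facts follow from the proof below.

\section{Subdivisions and stability conditions}

\subsection{From a subdivision to a stability condition}\label{sub:main}
Fix a subdivision $\Su$ of $\Lambda(\M^\ast(G))$. We first note that a sign can be read from one cell.

\begin{lem}\label{lem:cell}
Let $W\in\BCon(G)$, and let $c$ be a cell containing $\In(W)$. Then $\sigma_\Su(W)=0$ if $c$ contains $\Out(W)$, and $\sigma_\Su(W)=+$ otherwise.
\end{lem}

\begin{proof}
In the first case $c$ contains $F_W$. In the second case no cell contains $\Out(W)$, by (S2), and this rules out the values $0$ and $-$ in Definition \ref{def:sigma}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
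The signature $\sigma_\Su$ is consistent.
\end{lem}

\begin{proof}
Let $(W_1,W_2,W_3)$ be a tripartition, and let $X$ be the set of arcs whose ends lie in different parts. By (S1), we have $\sum_{a\in X}P_a=\sum_a\lambda_aP_a$ for some $\lambda\geq0$ supported on a cell $c$. By \eqref{eq:relations}, there is a function $h:V\to\mathbb{R}$ with
\[
\lambda_a=[a\in X]+dh(a)\qquad\text{for every arc }a.
\]
Since $\lambda_a$ and $\lambda_{\bar a}$ are nonnegative, $|dh(a)|\leq[a\in X]$. The parts are connected and pairwise adjacent, so $h$ takes a constant value $h_i$ on each $W_i$, and any two of these values differ by at most $1$.

If $X\subseteq c$, then all three signs vanish by Lemma \ref{lem:cell}. Otherwise, take an arc $a\in X\setminus c$, say from $W_i$ to $W_j$. Then $\lambda_a=0$, so $h_i=h_j+1$. Thus $h_i$ is the maximum of $h$ and $h_j$ is the minimum. Every arc $b$ that enters $W_i$ or leaves $W_j$ therefore has $\lambda_b\geq1$, and so
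\[
\In(W_i)\subseteq c,\qquad \Out(W_j)\subseteq c.
\]
But $c$ misses $a$, which lies in both $\Out(W_i)$ and $\In(W_j)$. Lemma \ref{lem:cell}, applied to $W_i$ and to $W_j^c$, gives $\sigma_\Su(W_i)=+$ and $\sigma_\Su(W_j)=-$.
\end{proof}

For a signature $\sigma$, define
\[
\m(\sigma)_W=g(G[W])-1+[\sigma(W)=+].
\]

\begin{lem}\label{lem:count}
If $\sigma$ is consistent, then $\m(\sigma)$ is a stability condition of degree $g(G)-1$ with degeneracy set $\sigma^{-1}(0)$.
\end{lem}

\begin{proof}
We have $g(G[W])-1=|E(G[W])|-|W|$ and $g(G)-1=|E|-|V|$. So, for any partition of $V$ into biconnected sets $W_i$,
\[
\sum_i\m(\sigma)_{W_i}+\sum_{i<j}|E(W_i,W_j)|-(g(G)-1)=\#\{i:\sigma(W_i)=+\}.
\]
For the partition $(W,W^c)$, this count is $0$ if $\sigma(W)=0$ and $1$ otherwise. This proves Definition \ref{def:stab}(1) and identifies the degeneracy set. For a tripartition, the signs are $(0,0,0)$, $(0,+,-)$, $(+,-,-)$ or $(+,+,-)$, up to order. The counts are $0$, $1$, $1$ and $2$, as Definition \ref{def:stab}(2) requires.
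\end{proof}

So $\m(\sigma_\Su)$ is a stability condition. It remains to match it with Crepeau's.

\begin{thm}\label{thm:main}
Let $\T$ be a triangulation refining $\Su$, and put
\[
\n^\Su_W=\n^\T_W-[\sigma_\Su(W)=0\text{ and }\sigma_\T(W)=+].
\]
Then $\n^\Su=\m(\sigma_\Su)$. It is a stability condition of degree $g(G)-1$ with degeneracy set $\D_\Su=\sigma_\Su^{-1}(0)$, and it is degenerate if and only if $\Su$ is not a triangulation.
\end{thm}

\begin{proof}
Fix $W$, take $T$ as in \eqref{eq:nT}, and let $e$ be its edge in $E(W,W^c)$. The simplex $\tau_T$ contains all of $F_W$ except one arc of $e$. By Lemma \ref{lem:cell}, $\sigma_\T(W)$ is $+$ if $\tau_T$ directs $e$ into $W$, and is $-$ otherwise. Since $T[W]$ has $|W|-1$ edges, the sum in \eqref{eq:nT} equals $-1+[\sigma_\T(W)=+]$. Hence $\n^\T=\m(\sigma_\T)$.

Some cell of $\Su$ contains $\tau_T$. Applying Lemma \ref{lem:cell} to that cell, for $W$ or for $W^c$, shows that $\sigma_\Su(W)$ is $0$ or $\sigma_\T(W)$. Therefore
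\[
[\sigma_\Su(W)=+]=[\sigma_\T(W)=+]-[\sigma_\Su(W)=0\text{ and }\sigma_\T(W)=+],
\]
which says that $\m(\sigma_\Su)=\n^\Su$. By Lemmas \ref{lem:key} and \ref{lem:count}, this is a stability condition with the stated degree and degeneracy set.

Finally, $\D_\Su\neq\emptyset$ exactly when some cell contains one of the minimal dependent sets $F_W$, that is, when some cell is not a simplex.
\end{proof}

\subsection{Regular subdivisions}
A subdivision is \emph{regular} if there are heights $\omega_a\in\mathbb{R}$ such that each cell $c$ has a linear functional $\ell$ with $\ell(P_a)\leq\omega_a$ for all $a$, and with equality exactly for $a\in c$. We use the standard observation that the heights determine the signs; for triangulations, compare the acyclic signatures in \cite{Ding}.

\begin{corollary}\label{cor:regular}
Let $\Su$ be regular with heights $\omega$. Let $\psi(v)$ be the total height of the arcs leaving $v$ minus the total height of the arcs entering $v$. Then $\n^\Su$ is classical, with polarization
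\[
\phi(v)=\tfrac12\deg(v)-1+\varepsilon\psi(v)
\]
for any sufficiently small $\varepsilon>0$.
\end{corollary}

\begin{proof}
We have $\psi_V=0$, so $\phi_V=g(G)-1$. Suppose that $\sigma_\Su(W)\in\{0,+\}$. Choose a cell $c\supseteq\In(W)$, with functional $\ell$. By \eqref{eq:bond},
\[
\psi_W=\sum_{a\in\Out(W)}\omega_a-\sum_{a\in\In(W)}\omega_a=\sum_{a\in\Out(W)}\bigl(\omega_a-\ell(P_a)\bigr).
\]
This is zero if $\Out(W)\subseteq c$ and positive otherwise. By Lemma \ref{lem:cell}, $\psi_W$ has sign $\sigma_\Su(W)$, and taking complements extends this to every $W\in\BCon(G)$. Now
\[
\phi_W-\tfrac12|E(W,W^c)|=g(G[W])-1+\varepsilon\psi_W,
\]
and the ceiling of this number is $\m(\sigma_\Su)_W$ once $|\varepsilon\psi_W|<1$.
\end{proof}

\subsection{Orientable degeneracy sets}\label{sub:orientable}
Part (1) of the next lemma is \cite[Lemma A]{Cre2}. It is also the description of extensions by linear classes of bonds due to Slilaty and Zaslavsky \cite{SZ}. Both parts come from the same list of contractions.

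\begin{lem}\label{lem:ranktwo}
\leavevmode
\begin{enumerate}
\item Degeneracy sets $\D$ correspond bijectively to extensions $M_\D$ of $M(G)$, where $E(W,W^c)$ remains a cocircuit of $M_\D$ exactly for $W\in\D$.
\item The localizations of $\M(G)$ are the consistent signatures.
\end{enumerate}
\end{lem}

\begin{proof}
A rank two contraction collapses each part of a partition of $V$ into three connected sets $W_1,W_2,W_3$. Its cocircuits are the bonds $E(W_i,W_i^c)$ with $W_i$ biconnected. Realize it in the plane $x_1+x_2+x_3=0$ by sending an arc from $W_i$ to $W_j$ to $\mathbf{e}_j-\mathbf{e}_i$. Adding a vector $x$ then gives $\In(W_i)$ the sign of $x_i$.

If two of the parts are not adjacent, there are only two cocircuits, and their two coordinates can be chosen freely. So neither (E1) nor (E2) imposes a condition. Otherwise the parts form a tripartition, and there are three cocircuits. In this case (E1) forbids exactly two parts from lying in $\D$. Likewise (E2) asks that the three signs be those of real numbers with sum zero, which means that they all vanish or include both $+$ and $-$.
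\end{proof}

Following \cite{Cre2}, we call $\D$ \emph{orientable} if the matroid $M_\D$ is orientable.

\begin{thm}\label{thm:orientable}
For a degeneracy set $\D$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\D$ is orientable;
\item[(b)] $\D$ is the zero set of a consistent signature;
\item[(c)] $\D\geq\BCon(G)$ in $\Deg(G)$.
\end{enumerate}
When they hold, $\D$ is the degeneracy set of a stability condition.
\end{thm}

\begin{proof}
By (E3), any orientation of $M_\D$ can be reoriented to extend $\M(G)$. Thus $\D$ is orientable exactly when it is the zero set of a localization of $\M(G)$, and Lemma \ref{lem:ranktwo} shows that (a) and (b) are equivalent.

Now take $\D_1=\D$ and $\D_2=\BCon(G)$ in Definition \ref{def:deg}. The sets $\E$ satisfying (1) are the sets $\sigma^{-1}(+)$, where $\sigma$ is a signature with zero set $\D$. Condition (2) is the consistency of $\sigma$ on tripartitions with exactly one part in $\D$, and condition (3) is its consistency on tripartitions with no part in $\D$. On every other tripartition all three signs vanish, because $\D$ is a degeneracy set. So (b) and (c) are equivalent.

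The last assertion is Lemma \ref{lem:count}.
\end{proof}

\section{Tool and Computational Resource Disclosure}
This paper was written by an AI system. None of the proofs depends on a computer calculation.

\end{document}
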